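\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\eps}{\epsilon}

\title{On division polynomials for the isomonodromic tau functions\\ and the rigidity of the classical action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modulus of the Weierstrass sigma function can be read off from the growth of the division polynomials. We prove the same for the Jimbo--Miwa--Ueno tau function of a non-resonant Fuchsian system of any size with irreducible unitary monodromy. Minus the real part of the classical action, including its dependence on the monodromy and on the exponents, is the growth rate of explicit Hermite interpolation determinants. We then show that for four or more poles this function is rigid: a plurisubharmonic function which it majorizes differs from it by a constant. Consequently the zeros of all large nonzero minors of the interpolation matrix become equidistributed along the unitary solutions of the Schlesinger equations. In rank two we obtain algebraic curves over $\mathbb Q$ which follow the Painlev\'e VI transcendents, and a determinant formula for the accessory parameters of spherical metrics.
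\end{abstract}

\section{Introduction}

Let
\begin{equation}\label{sys}
\frac{d\Phi}{dz}=A(z)\Phi,\qquad A(z)=\sum_{\nu=1}^n\frac{A_\nu}{z-a_\nu},\qquad A_\nu\in\fsl_N(\C),\qquad \sum_\nu A_\nu=0,
\end{equation}
be a Fuchsian system of size $N\ge2$ with $n\ge3$ poles. This paper is about its isomonodromic tau function, and we begin with the notation of \cite{JMU} and \cite{IP}.

The {\it times} $a=(a_1,\dots,a_n)$ range over the space $\mathcal T$ of $n$-tuples of distinct complex numbers. If the residues are non-resonant, a fundamental solution has the local form
\begin{equation}\label{loc}
\Phi(z)=G^{(\nu)}(z)(z-a_\nu)^{\Theta_\nu}C_\nu,\qquad G^{(\nu)}(z)=G_\nu\bigl[I+g_{\nu,1}(z-a_\nu)+\dots\bigr],
\end{equation}
where $A_\nu=G_\nu\Theta_\nu G_\nu^{-1}$ and $\Theta_\nu=\operatorname{diag}(\theta_{\nu,1},\dots,\theta_{\nu,N})$. In an {\it isomonodromic family} the poles move while $\Theta_\nu$, $C_\nu$ and $\Phi(\infty)$ stay fixed. Such a family satisfies
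\begin{equation}\label{schl}
\frac{\partial G_\mu}{\partial a_\nu}=\frac{A_\nu}{a_\nu-a_\mu}\,G_\mu\quad(\mu\ne\nu),\qquad
\frac{\partial G_\nu}{\partial a_\nu}=\sum_{\mu\ne\nu}\frac{A_\mu}{a_\nu-a_\mu}\,G_\nu ,
\end{equation}
and these equations imply the Schlesinger equations for the residues. The {\it tau function} of the family is defined by
\begin{equation}\label{tau}
d\ln\tau=\sum_\nu H_\nu\,da_\nu,\qquad H_\nu=\sum_{\mu\ne\nu}\frac{\Tr A_\nu A_\mu}{a_\nu-a_\mu}=\Tr(\Theta_\nu g_{\nu,1}).
\end{equation}
By the theorem of Malgrange \cite{Mal} and Miwa \cite{Miwa}, $\tau$ is holomorphic on the universal covering $\widetilde{\mathcal T}$, and the family continues holomorphically to the complement of its zeros.

Passing from the derivative (\ref{tau}) to the function itself is known as the constant problem. Its, Lisovyy and Prokhorov \cite{ILP}, building on \cite{Mal} and \cite{Ber}, attack it with an extension of (\ref{tau}) in which the monodromy data also vary. For the system (\ref{sys}) this extension is
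\begin{equation}\label{omega}
\omega=\sum_\nu\Tr\bigl(\Theta_\nu G_\nu^{-1}dG_\nu\bigr)-\sum_\nu H_\nu\,da_\nu,\qquad \Omega_0=d\omega .
\end{equation}
It follows from (\ref{schl}) that $\omega=d\ln\tau$ on every isomonodromic family. Its and Prokhorov \cite{IP} showed that the forms of this kind attached to the six Painlev\'e equations are, up to exact terms and a numerical factor, the classical action differentials $p\,dq-H\,dt$. For (\ref{omega}) this goes back to Malgrange \cite{Mal2}, and Bertola and Korotkin \cite{BK} interpreted $\tau$ as a generating function of the monodromy map. In this approach one still has to integrate, and the integral has been found in closed form when the limiting linear problems are explicitly solvable; see \cite{ILTZ} for a recent case. The Fredholm determinant of Gavrylenko and Lisovyy \cite{GL} is likewise assembled from solutions of auxiliary Riemann--Hilbert problems.

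Elliptic functions offer another route. The quotient $\sigma(mu)/\sigma(u)^{m^2}$ is a polynomial in $\wp(u)$ and $\wp'(u)$, the $m$-th {\it division polynomial}, and it can be written as an interpolation determinant. For almost every $u$ the logarithm of its modulus, divided by $m^2$, tends to $-\ln|\sigma(u)|$ plus a real quadratic form. This is the limit behind the local heights of N\'eron and Tate. The zeros of the division polynomials are the torsion points, and they become equidistributed on the curve.

Our aim is to establish both facts for the Schlesinger equations with unitary monodromy, although no group law is available there. We write down a Hermite interpolation matrix $K_m$, whose entries are integer polynomials in the poles and in the entries of the $G_\nu$. Let $D_m$ be its normalized Gram determinant, defined in (\ref{Dm}), and let $\ell_m=\binom{m+N}{N+1}$. We prove that $W=\lim\ell_m^{-1}\ln D_m$ exists and is a primitive of $-\re\omega$ with respect to the times, the monodromy and the exponents. In particular
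\begin{equation}\label{tate}
|\tau(a)|=\mathrm{const}\cdot\lim_{m\to\infty}D_m\bigl(G(a),a\bigr)^{-1/\ell_m}.
\end{equation}
The right hand side uses the family at the single time $a$, and no differential equation has to be solved to evaluate it.

Our main theorem says that $W$ is {\it rigid} when $n\ge4$: its only plurisubharmonic minorants are the functions $W-\mathrm{const}$. This fails when the poles are frozen, and the proof rests on the isomonodromic flow. It follows that the zeros of {\it every} sequence of nonzero minors of $K_m$ of nearly maximal order are asymptotically distributed according to the form $\frac{i}{2\pi}\Omega_0$. The null directions of this form are the isomonodromic ones. Thus the Schlesinger flow, and Painlev\'e VI in particular, can be recovered from the loci where an elementary interpolation problem degenerates.

The closest earlier work is that of Meneses and Takhtajan \cite{MT}. For fixed poles and exponents they construct a real primitive for the unitary connection as a regularized Wess--Zumino--Novikov--Witten integral, and relate it to the K\"ahler form of the moduli space. So the existence of such a primitive is not new; we add its algebraic expression and its rigidity. Finite determinants for ratios of tau functions go back to Jimbo and Miwa \cite{JM}. For $N=2$, matrices like $K_m$ occur in the Thue--Siegel method and were studied by Bombieri, Hunt and van der Poorten \cite{BHP}. High symmetric powers were used in the study of determinant metrics by Bismut and Vasserot \cite{BV}, and we rely on a theorem of Berman and Boucksom \cite{BB} for the existence of one limit. Rigid currents attached to other foliations are studied in \cite{SSV}. One step in our proof of rigidity is modelled on Garnett's Liouville theorem for foliations \cite{Gar}, and the use of plurisubharmonic compactness to locate zeros is familiar from \cite{SZ}.

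The results are confined to Fuchsian systems with irreducible unitary monodromy and simple local spectra, and (\ref{tate}) says nothing about the argument of $\tau$. Section \ref{s2} contains the limit formula and Section \ref{s3} the theorems on rigidity and on zeros. Section \ref{s4} treats the case $N=2$. Two lemmas are proved in the Appendix.

\section{The interpolation determinants and the classical action functional}\label{s2}

\subsection{Unitary systems}

From now on the exponents are real and satisfy
\begin{equation}\label{alc}
\theta_{\nu,1}<\dots<\theta_{\nu,N}<\theta_{\nu,1}+1,\qquad \sum_j\theta_{\nu,j}=0.
\end{equation}
In particular $|\theta_{\nu,j}|<1$. Every element of $SU(N)$ with simple spectrum is conjugate to $e^{2\pi i\Theta}$ for exactly one $\Theta$ of this kind.

We call the system (\ref{sys}) {\it unitary} if it has a solution $\Phi$ with $\det\Phi=1$ whose monodromy group is an irreducible subgroup of $SU(N)$. After moving a diagonal factor from $C_\nu$ to $G^{(\nu)}$ we may, and always shall, take $C_\nu\in SU(N)$. Then $\det G^{(\nu)}\equiv1$, and $A(z)$ determines $G_\nu$ up to a unitary diagonal factor on the right. This freedom does not affect $\re\omega$.

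Let $B\subset SL_N=SL_N(\C)$ be the upper triangular subgroup, and put $\mathcal X=SL_N^{\,n}\times\mathcal T$. For $(X,a)\in\mathcal X$ we call the triple $(X,a,\Theta)$ {\it stable} if there is a unitary system with poles $a$ and exponents $\Theta$ such that
\begin{equation}\label{Xb}
X_\nu=G_\nu b_\nu,\qquad b_\nu\in B,\qquad \nu=1,\dots,n.
\end{equation}
We use the Mehta--Seshadri theorem \cite{MS}, in the version for real weights given in \cite{Sim,Biq}. It states that this system is unique, and that it exists exactly when the flags spanned by the columns of the $X_\nu$, with the weights $-\theta_{\nu,j}$, make the trivial bundle over $\mathbb P^1$ parabolically stable. Parabolic stability is a Zariski open condition. So for fixed $\Theta$ the stable points form a Zariski open set $\mathcal U\subset\mathcal X$, which we assume to be nonempty.

In this way $A_\nu$ and $H_\nu$ become functions on the set of stable triples. They are not holomorphic. Let $\fn$ be the space of strictly upper triangular matrices, and put
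$$
\fn_\nu=X_\nu\fn X_\nu^{-1},\qquad
\mathcal H=\Bigl\{\phi=(\phi_1,\dots,\phi_n):\ \phi_\nu\in\fn_\nu,\ \sum_\nu\phi_\nu=0\Bigr\}.
$$
The group $SL_N\times B^n$ acts on $\mathcal U$ by $X_\nu\mapsto gX_\nu b_\nu^{-1}$. The covectors $\sum\Tr(\phi_\nu\,dX_\nu X_\nu^{-1})$ with $\phi\in\mathcal H$ form the annihilator of the tangent space to the orbit in $SL_N^{\,n}$.

\begin{lemma}\label{lsmooth}
{\rm(a)} The stable triples form an open set, on which $\Phi$, $G^{(\nu)}$ and $b_\nu$ can be chosen locally as smooth functions of $(X,a,\Theta)$. For fixed $\Theta$, the map sending $(X,a)$ to $a$ and to the conjugacy class of the unitary monodromy is locally a submersion.

{\rm(b)} When $\bar\zeta$ runs over the $(0,1)$-vectors tangent to $SL_N^{\,n}$ at a stable point, the tuple $\bar\zeta A=(\bar\zeta A_1,\dots,\bar\zeta A_n)$ runs over the whole of $\mathcal H$.
\end{lemma}

Both facts are known in the language of parabolic bundles (cf.\ \cite{MS,MT}). A direct proof is given in Section \ref{app1}.

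\subsection{The interpolation matrix}

Let $\mathcal P_m$ be the space of polynomials $p(z,\xi)$ of degree at most $nm$ in $z$ which are homogeneous of degree $m$ in $\xi\in\C^N$. Multi-indices $\alpha,\alpha'\in\mathbb Z_{\ge0}^N$ always have sum $m$. We put
$$
r=\binom{m+N-1}{N-1},\qquad \ell_m=\binom{m+N}{N+1}=\frac{m(m+N)}{N(N+1)}\,r,\qquad V(a)=\prod_{\mu<\nu}(a_\nu-a_\mu).
$$
Thus $r$ is the number of multi-indices and $\dim\mathcal P_m=(nm+1)r$. To a triple $(\nu,k,\alpha)$ with $k\ge0$ we give the {\it weight}
$$
\eps=k-m+\langle\alpha,\theta_\nu\rangle,\qquad \langle\alpha,\theta_\nu\rangle=\sum_j\alpha_j\theta_{\nu,j}.
$$
The columns of the matrix $K_m$ are labelled by the monomials $z^l\xi^{\alpha'}\in\mathcal P_m$, and its rows by the triples of weight $\eps<1$. Its entries are
\begin{equation}\label{Km}
(K_m)_{(\nu,k,\alpha),(l,\alpha')}=\text{the coefficient of } w^k\eta^\alpha\text{ in }(a_\nu+w)^l\,(X_\nu\eta)^{\alpha'} .
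\end{equation}
So $K_m$ sends $p$ to a collection of Taylor coefficients of the polynomials $p(a_\nu+w,X_\nu\eta)$. The exponents enter only through the choice of rows. Finally let
\begin{equation}\label{Dm}
D_m(X,a,\Theta)=|V(a)|^{-m^2r}\det(K_m^*K_m)^{1/2}.
\end{equation}

\begin{theorem}\label{tlimit}
On the set of stable triples $K_m$ is injective, and the limit
$$
W(X,a,\Theta)=\lim_{m\to\infty}\frac{\ln D_m(X,a,\Theta)}{\ell_m}
$$
exists locally uniformly. It is a smooth function, and with respect to all of $X$, $a$ and $\Theta$
\begin{equation}\label{dW}
d(W+\chi)=-\re\omega,\qquad \chi=\sum_{\nu,j}\theta_{\nu,j}\ln|(b_\nu)_{jj}| .
\end{equation}
Locally, $\ell_m^{-1}\ln D_m-W$ differs from a constant depending on $m$ by $O(1/m)$, and the singular values of $K_m$ lie between $e^{-Cm}$ and $e^{Cm}$.
\end{theorem}

For $X=G$ we have $\chi=0$. Hence on an isomonodromic family of unitary systems
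\begin{equation}\label{Wtau}
W(G(a),a,\Theta)=-\ln|\tau(a)|+\mathrm{const},
\end{equation}
which is (\ref{tate}). If we set the constant equal to zero, we get a normalization of $|\tau|$ for which $d\ln|\tau|=\re\omega$ in all the variables.

For fixed $\Theta$, the $(1,0)$-form $\sum\Tr(A_\nu dX_\nu X_\nu^{-1})-\sum H_\nu da_\nu$ equals $\omega+\sum\theta_{\nu,j}\,d\ln(b_\nu)_{jj}$, and its real part is $-dW$. Therefore
\begin{equation}\label{HJ}
2\,\partial W=\sum_\nu H_\nu\,da_\nu-\sum_\nu\Tr\bigl(A_\nu\,dX_\nu X_\nu^{-1}\bigr),\qquad 2\,\partial\bar\partial W=\Omega_0 .
\end{equation}
These are the Hamilton--Jacobi relations. They recover the residues of the unitary system from $W$. Note also that $W$ is plurisubharmonic on $\mathcal U$, because $\det(K_m^*K_m)$ is a sum of squared moduli of polynomials.

\subsection{The proof of Theorem \ref{tlimit}}

We work in a small neighbourhood of a stable triple, convex in local coordinates in which the exponents are affine functions. Choose $\rho>0$ so that the closed discs $|z-a_\nu|\le2\rho$ are disjoint. Implied constants depend neither on $m$ nor on the point of the neighbourhood. We give $\mathcal P_m$ the norm $|p|$ in which the monomials are orthonormal, and write $\vol T=\det(T^*T)^{1/2}$ for a linear map $T$ from $\mathcal P_m$ to a Hilbert space.

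Let $k_{\nu,\alpha}$ be the number of rows with given $\nu$ and $\alpha$. Then $1\le k_{\nu,\alpha}-m+\langle\alpha,\theta_\nu\rangle<2$. We have $\sum_\alpha\alpha_j=mr/N$ by symmetry. We also have $\sum_\alpha(\alpha_1^2-\alpha_1\alpha_2)=\ell_m$, since both sides have the generating function $t(1-t)^{-N-2}$. It follows that the number of rows of $K_m$ exceeds the number of columns by less than $2nr$, and that for $y\in\C^N$
\begin{equation}\label{sum}
\sum_\alpha k_{\nu,\alpha}\langle\alpha,y\rangle=\frac{m^2r}{N}\sum_jy_j-\ell_m\langle\theta_\nu,y\rangle+O(mr|y|).
\end{equation}
Errors of size $O(mr)$ are $O(\ell_m/m)$.

\medskip\noindent{\it Step 1. An area inequality.}
Give the forms of degree $m$ in $N$ variables the $U(N)$-invariant norm in which the monomials are orthogonal and $\|\eta^\alpha\|^2=\alpha!/m!$. Let $P(z)=\prod(z-a_\nu)$. To $p\in\mathcal P_m$ we attach the form
$$
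F(z):\ y\longmapsto p\bigl(z,\Phi(z)y/P(z)\bigr).
$$
It is a multivalued holomorphic function of $z$, regular at infinity. Since the monodromy is unitary, $\|F(z)\|^2$ is single-valued and subharmonic. Near $a_\nu$ put $w=z-a_\nu$ and
$$
E_\nu(w)=\frac{G^{(\nu)}(z)}{\prod_{\mu\ne\nu}(z-a_\mu)},\qquad
f_\nu(w,\eta)=p\bigl(a_\nu+w,E_\nu(w)\eta\bigr)=\sum_{k,\alpha}c_{\nu,k,\alpha}w^k\eta^\alpha .
$$
By (\ref{loc}), $F(z)(y)=\sum c_{\nu,k,\alpha}\,w^{\eps}\,(C_\nu y)^\alpha$. Let $Tp$ be the sequence of the numbers
$$
x_{\nu,k,\alpha}=c_{\nu,k,\alpha}\,\rho^{\eps}\,\|\eta^\alpha\| .
$$
Denote by $T_-p$ its part of weight $\eps<1$, and by $T_+p$ the rest.

The mean of $\|F\|^2$ over the circle $|z-a_\nu|=R$ is $\sum_{k,\alpha}|x_{\nu,k,\alpha}|^2(R/\rho)^{2\eps}$. Green's formula for the complement of the discs of radius $2\rho$ gives
$$
0\le\iint\Delta\|F\|^2=-4\pi\sum\eps\,4^{\eps}|x_{\nu,k,\alpha}|^2 .
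$$
Since $s\,4^{-s}\le1$ for $s>0$, we obtain the following relative of Gronwall's area theorem:
\begin{equation}\label{area}
\sum_{\eps\ge1}4^{\eps}|x_{\nu,k,\alpha}|^2\le\sum_{\eps<0}|x_{\nu,k,\alpha}|^2 .
\end{equation}
In particular
\begin{equation}\label{half}
|T_+p|\le|T_-p|,\qquad \tfrac12\,T^*T\le T_-^*T_-\le T^*T .
\end{equation}
The number $|Tp|^2$ is the sum of the means of $\|F\|^2$ over the circles $|z-a_\nu|=\rho$. On these circles $\Phi/P$ and its inverse are bounded, and $p$ has degree $O(m)$. Hence $|Tp|=e^{O(m)}|p|$, and by (\ref{half}) also $|T_-p|=e^{O(m)}|p|$.

\medskip\noindent{\it Step 2. Comparison with $K_m$.}
The series $f_\nu$ is obtained from $p(a_\nu+w,X_\nu\eta)$ by the substitution $\eta\mapsto X_\nu^{-1}E_\nu(w)\eta$. The matrix $X_\nu^{-1}E_\nu(0)=b_\nu^{-1}/P'(a_\nu)$ is upper triangular. By (\ref{alc}), the substitution multiplies $w^k\eta^\alpha$ by $P'(a_\nu)^{-m}\prod_j(b_\nu)_{jj}^{-\alpha_j}$ and adds monomials of strictly larger weight. Therefore
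$$
T_-=\Lambda UK_m ,
$$
where $U$ is a triangular square matrix and $\Lambda$ is diagonal with entries $\rho^{\eps}\|\eta^\alpha\|$. Only $k\le2m$ occurs in the rows. So Cauchy's estimates, applied to the substitution and to its inverse, show that $(\Lambda U)^{\pm1}$ have norm at most $e^{O(m)}$. This proves the injectivity of $K_m$ and the bounds for its singular values.

The number $|\det\Lambda U|$ is the product of the volume distortion of $\Lambda U$ on the range of $K_m$ and its volume distortion on the quotient by that range. The quotient has dimension less than $2nr$. Thus
$$
\ln\vol T_-=\ln\vol K_m+\ln|\det U|+\ln\det\Lambda+O(mr).
$$
By (\ref{sum}) and $\prod|P'(a_\nu)|=|V|^2$,
$$
\ln|\det U|=\ell_m\chi-2m^2r\ln|V|+O(mr).
$$
The weights of the rows with given $\nu$ and $\alpha$ add up to $-\frac12(m-\langle\alpha,\theta_\nu\rangle)^2+O(m)$. Also $\ln\|\eta^\alpha\|=O(m)$, and $\sum_\alpha\langle\alpha,\theta_\nu\rangle\ln\|\eta^\alpha\|=0$ by symmetry. These facts determine $\ln\det\Lambda$, and we arrive at
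\begin{equation}\label{A}
\ln\vol T_-=\ln D_m+\ell_m\chi+R_m+\gamma_m+O(mr),
\end{equation}
where
$$
R_m=-m^2r\ln|V|-\tfrac12\,\ell_m\ln\rho\sum_\nu\Tr\Theta_\nu^2,\qquad
\gamma_m=nm\sum_\alpha\ln\|\eta^\alpha\|-\tfrac12\,nm^2r\ln\rho .
$$
The number $\gamma_m$ does not depend on the point, and $\gamma_m/\ell_m$ converges by Stirling's formula.

\medskip\noindent{\it Step 3. The variation.}
Move along a segment in the parameter space, and denote the derivative by a dot. First consider an interval on which the set of rows does not change. For fixed $p$, $w$ and $\eta$ the chain rule gives
\begin{equation}\label{fdot}
\dot f_\nu=\dot a_\nu\,\partial_wf_\nu+\langle Z_\nu(w)\eta,\partial_\eta\rangle f_\nu,\qquad
Z_\nu=E_\nu^{-1}\bigl(\dot E_\nu-\dot a_\nu\,\partial_wE_\nu\bigr).
\end{equation}
By (\ref{alc}), the operator on the right lowers the weight by at most one. Hence
$$
\dot T_-=(Y_0+\dot\Lambda\Lambda^{-1})\,T_-+Y_1T_+ .
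$$
Here $Y_0$ and $Y_1$ are blocks of this operator in the coordinates $x_{\nu,k,\alpha}$. The block $Y_1$ involves only the $nr$ coordinates with $1\le\eps<2$, so its rank is at most $nr$.

Both blocks have norm $O(m)$. Indeed, our norm is the mean square of $\|f_\nu(w,\rho^{\Theta_\nu-I}\,\cdot\,)\|$ over $|w|=\rho$. The derivative $\partial_w$ acts only on the powers $k\le2m+1$, and an operator $\langle Z\eta,\partial_\eta\rangle$ has norm at most $m\|Z\|$ on forms of degree $m$. The diagonal matrix $\dot\Lambda\Lambda^{-1}$ has entries $\langle\alpha,\dot\theta_\nu\rangle\ln\rho$, so it is $O(m)$ as well.

Let $J=(T_-^*T_-)^{-1}T_-^*$. Then $I-T_-J$ is an orthogonal projection of rank less than $2nr$, and $\|T_+J\|\le1$ by (\ref{half}). Consequently
$$
(\ln\vol T_-)^{\textstyle\cdot}=\re\Tr(\dot T_-J)=\re\Tr\bigl(Y_0+\dot\Lambda\Lambda^{-1}\bigr)+O(mr).
$$
The diagonal entry of $Y_0$ in the row $(\nu,k,\alpha)$ is $\sum_j\alpha_jZ_\nu(0)_{jj}$, and
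$$
Z_\nu(0)=G_\nu^{-1}\dot G_\nu-\dot a_\nu g_{\nu,1}+\sum_{\mu\ne\nu}\frac{\dot a_\mu}{a_\nu-a_\mu}\,I .
$$
The first two terms are traceless, and the scalar terms add up over $\nu$ to $-\dot V/V$. So (\ref{sum}) and (\ref{tau}) give
\begin{equation}\label{B}
(\ln\vol T_-)^{\textstyle\cdot}=\dot R_m-\ell_m\re\sum_\nu\Bigl(\Tr\bigl(\Theta_\nu G_\nu^{-1}\dot G_\nu\bigr)-H_\nu\dot a_\nu\Bigr)+O(mr).
\end{equation}
The sum is the value of $\omega$ on the velocity vector.

When $j$ weights cross the value $1$, the matrix $T_-^*T_-$ changes by a matrix of rank at most $j$. It stays within the bounds (\ref{half}), so $\ln\vol T_-$ jumps by at most $\frac j2\ln2$. On a segment there are $O(m)$ crossings for each pair $(\nu,\alpha)$, and the jumps add up to $O(mr)$. Integrating (\ref{B}) and using (\ref{A}), we find that for any two points $q_0$, $q_1$ of the neighbourhood
\begin{equation}\label{diff}
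\Bigl(\frac{\ln D_m}{\ell_m}+\chi\Bigr)\Big|_{q_0}^{q_1}=-\int_{[q_0,q_1]}\re\omega+O(1/m).
\end{equation}

\medskip\noindent{\it Step 4. Convergence at one point.}
By (\ref{diff}), (\ref{A}) and (\ref{half}), it remains to show that $\ell_m^{-1}\ln\vol T$ converges at one point. We use \cite[Theorem A]{BB}. Take an ample line bundle $L$ on a compact complex manifold, and two compact non-pluripolar sets, each with a continuous metric on $L$. They define two sup norms on $H^0(L^m)$. The theorem states that the logarithm of the ratio of the volumes of the two unit balls, divided by $m\dim H^0(L^m)$, has a finite limit.

In our case $L=\mathcal O(n,1)$ on $\mathbb P^1\times\mathbb P^{N-1}$, so that $H^0(L^m)=\mathcal P_m$. Let $\Gamma$ be the union of the circles $|z-a_\nu|=\rho$. The two norms
$$
|p|_1=\sup_{z\in\Gamma,\ |y|=1}|F(z)(y)|=\sup_{z\in\Gamma,\ \xi\ne0}\frac{|p(z,\xi)|}{|P(z)\Phi(z)^{-1}\xi|^m},\qquad
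|p|_2=\sup_{|z|=|\xi_1|=\dots=|\xi_N|=1}|p(z,\xi)|
$$
are of the required kind. The norm $|p|_2$ is comparable with $|p|$ up to a power of $m$. The same holds for $|p|_1$ and $|Tp|$. Indeed, $\|F\|^2$ is $r$ times the mean of $|F|^2$ over the unit sphere, whence $|Tp|^2\le nr|p|_1^2$. In the other direction, the Cauchy--Schwarz inequality in $k$ and (\ref{area}) give
$$
|p|_1^2\le\sup_\Gamma\|F\|^2\le(4m+4)|Tp|^2 .
$$
Such factors change the logarithms of the volumes by $O(mr\ln m)$. The ratio of the volumes of the unit balls of $|p|$ and $|Tp|$ is $(\vol T)^2$, and $m\dim\mathcal P_m/\ell_m$ tends to a positive constant. The theorem is proved. \hfill$\square$

\section{The rigidity of the action and the division polynomials}\label{s3}

In this section $n\ge4$ and the exponents are fixed.

\subsection{The rigidity theorem}

We need the polarizations of the Hamiltonians,
$$
\mathcal B_\nu(\phi,\phi')=\sum_{\mu\ne\nu}\frac{\Tr(\phi_\nu\phi'_\mu+\phi_\mu\phi'_\nu)}{a_\nu-a_\mu}.
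$$

\begin{lemma}\label{lnondeg}
The following holds on a nonempty Zariski open subset of $\mathcal X$. If $\phi\in\mathcal H$ and $\mathcal B_\nu(\phi,\phi')=0$ for all $\nu$ and all $\phi'\in\mathcal H$, then $\phi=0$.
\end{lemma}

The proof is in Section \ref{app2}. We now come to the main result.

\begin{theorem}\label{trigid}
Let $v\not\equiv-\infty$ be a plurisubharmonic function on $\mathcal U$ such that $v-W$ is bounded above. Then $v-W$ is constant.
\end{theorem}

\begin{proof}
Put $u=v-W$. We may assume that $u\le0$.

\medskip\noindent{\it Step 1. The function $u$ depends only on the times and the monodromy.}
By (\ref{dW}) and $\sum A_\nu=0$, the function $W+\chi$ is constant on the orbits of $SL_N\times B^n$. So $W$ is pluriharmonic on them. On the orbit of a complex one-parameter subgroup, $u$ is therefore identically $-\infty$, or a subharmonic function on $\C$ which is bounded above. In both cases it is constant. Hence $u$ is invariant under $SL_N\times B^n$.

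Let $\mathcal M$ be the manifold of conjugacy classes of irreducible $SU(N)$ representations with local monodromies conjugate to $e^{2\pi i\Theta_\nu}$. A system with given poles, exponents and monodromy is unique up to conjugation. So $h=e^u$ is a function on an open subset of $\widetilde{\mathcal T}\times\mathcal M$. It is invariant under the pure braid group $\pi_1(\mathcal T)$, which acts on both factors.

\medskip\noindent{\it Step 2. The function $u$ is constant on almost every isomonodromic family.}
Let $\mathcal M_0\subset\mathcal M$ be the open invariant set of the classes which occur at some time. For $M\in\mathcal M_0$ the corresponding family is holomorphic outside the zeros of its tau function, and there, by (\ref{Wtau}),
$$
u=v(G(a),a)+\ln|\tau(a)|+\mathrm{const}.
$$
Thus $h_M=h(\cdot,M)$ and $h_M^2$ are plurisubharmonic, with values in $[0,1]$. Being bounded, they extend as plurisubharmonic functions to the whole of $\widetilde{\mathcal T}$.

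The Goldman symplectic form of $\mathcal M$ is braid invariant, and its volume measure $dM$ has finite total mass; see \cite[\S9]{GHJW} and \cite{SL}. The two functions
$$
\int_{\mathcal M_0}h_M(a)^j\,dM,\qquad j=1,2,
$$
are bounded, plurisubharmonic as distributions, and invariant under $\pi_1(\mathcal T)$. They descend to $\mathcal T$ and extend to $\C^n$. Hence they are constant almost everywhere.

For a test function $\kappa\ge0$ on $\widetilde{\mathcal T}$, the number $\int h_M^j\,\Delta\kappa$ is nonnegative, and its integral over $\mathcal M_0$ is zero. Using countably many $\kappa$, we see that $h_M$ and $h_M^2$ are both harmonic for almost every $M$. Since $\Delta h_M^2=2h_M\Delta h_M+2|\nabla h_M|^2$, such an $h_M$ is constant.

Let $L_\nu$ be the $(1,0)$-vector field on $\mathcal U$ which lies over $\partial/\partial a_\nu$ and moves the $X_\mu$ according to (\ref{schl}), with $X_\mu$ in place of $G_\mu$. These fields are tangent to the complex submanifolds $a\mapsto(G_\mu(a)b_\mu,a)$ with constant $b_\mu$, which we call the leaves. We have shown that $u$ agrees almost everywhere with a function of $M$ alone. By Lemma \ref{lsmooth}(a) this gives
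\begin{equation}\label{Lu}
L_\nu u=0
\end{equation}
in the sense of distributions.

\medskip\noindent{\it Step 3. The function $u$ does not depend on the monodromy.}
Here we use the fact that the leaves are holomorphic while the fields $L_\nu$ are not. The first derivatives of $u$ are locally integrable. Write
$$
\partial u=\sum_\nu u_\nu\,da_\nu+\sum_\mu\Tr\bigl(\phi_\mu\,dX_\mu X_\mu^{-1}\bigr),\qquad \phi_\mu\in\fsl_N .
$$
By Step 1, $\phi\in\mathcal H$ almost everywhere. By (\ref{schl}), equation (\ref{Lu}) reads
\begin{equation}\label{Lu2}
u_\nu+\mathcal B_\nu(\phi,A)=0 .
\end{equation}
Denote by $\mathcal L_u$ the Levi form of $u$. For a smooth $(0,1)$-field $\bar\zeta$ we have $\mathcal L_u(L_\nu,\bar\zeta)=\bar\zeta u_\nu+\mathcal B_\nu(\bar\zeta\phi,A)$. Applying $\bar\zeta$ to (\ref{Lu2}), we obtain
\begin{equation}\label{levi}
\mathcal L_u(L_\nu,\bar\zeta)=-\mathcal B_\nu(\phi,\bar\zeta A).
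\end{equation}

The residues are holomorphic on the leaves, so $\bar L_\nu A=0$ and $\mathcal L_u(L_\nu,\bar L_\nu)=0$. By (\ref{dW}), on a leaf $W$ equals $-\ln|\tau|$ plus a constant, so $\mathcal L_W(L_\nu,\bar L_\nu)=0$. Hence $\mathcal L_v(L_\nu,\bar L_\nu)=0$ as well.

Now $\mathcal L_v$ and $\mathcal L_W$ are positive semidefinite matrices of measures. The Cauchy--Schwarz inequality for their densities gives $\mathcal L_v(L_\nu,\bar\zeta)=\mathcal L_W(L_\nu,\bar\zeta)=0$ for every $\bar\zeta$. So the left hand side of (\ref{levi}) vanishes. By Lemma \ref{lsmooth}(b), almost everywhere we have $\mathcal B_\nu(\phi,\phi')=0$ for all $\nu$ and all $\phi'\in\mathcal H$. Lemma \ref{lnondeg} gives $\phi=0$, and then (\ref{Lu2}) gives $u_\nu=0$.

Since $\mathcal U$ is connected, $v=W+\mathrm{const}$ almost everywhere. Both sides are plurisubharmonic, so they agree everywhere.
\end{proof}

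\begin{rmk}\label{rnull}
The null space of the nonnegative form $i\Omega_0=2i\partial\bar\partial W$ contains the $L_\nu$ and the directions of the group $SL_N\times B^n$. By (\ref{HJ}) and Lemma \ref{lsmooth}(b), the form has rank at least $\dim\mathcal H$, so these directions span the null space. In particular, for frozen poles $W$ is strictly plurisubharmonic across the orbits. One can then subtract from it a small bump function on the orbit space, so Theorem \ref{trigid} has no analogue for frozen poles.
\end{rmk}

\subsection{The zeros of the minors}

Theorem \ref{tlimit} controls a sum of squares of minors. It gives no lower bound for a single minor, whose zeros could a priori lie anywhere. Rigidity supplies the missing information.

\begin{theorem}\label{tzeros}
For $m$ in an infinite set of positive integers, let $\psi_m\not\equiv0$ be any minor of $K_m$ of order $(1-o(1))\,nmr$. Then there is a bounded real sequence $c_m$ such that
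$$
\frac1{\ell_m}\ln\bigl|\psi_mV^{-m^2r}\bigr|+c_m\longrightarrow W\qquad\text{in }L^1_{\rm loc}(\mathcal U).
$$
Moreover,
\begin{align}
\frac1{\ell_m}\,d\ln\bigl(\psi_mV^{-m^2r}\bigr)&\longrightarrow\sum_\nu H_\nu\,da_\nu-\sum_\nu\Tr\bigl(A_\nu\,dX_\nu X_\nu^{-1}\bigr)&&\text{in }L^1_{\rm loc}(\mathcal U),\label{grad}\\
\frac1{\ell_m}\,[\psi_m=0]&\longrightarrow\frac{i}{2\pi}\,\Omega_0&&\text{as currents on }\mathcal U,\label{curr}
\end{align}
where $[\psi_m=0]$ denotes integration over the zero divisor, with multiplicities.
\end{theorem}

\begin{proof}
By Hadamard's inequality, the plurisubharmonic functions $\ell_m^{-1}\ln|\psi_m|$ are locally uniformly bounded above on the connected manifold $SL_N^{\,n}\times\C^n$. Write each $X_\nu$ as the product of a lower unipotent, a diagonal and an upper unipotent matrix. In these coordinates $\psi_m$ is a nonzero Laurent polynomial with integer coefficients, so the maximum of $|\psi_m|$ on the unit torus is at least $1$. Therefore no subsequence tends to $-\infty$ locally uniformly. By \cite[Theorem 3.2.12]{Hor}, the sequence is relatively compact in $L^1_{\rm loc}$, and its limit points are plurisubharmonic. Since $m^2r/\ell_m$ converges, the same holds on $\mathcal U$ for $v_m=\ell_m^{-1}\ln|\psi_mV^{-m^2r}|$.

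The modulus of a minor of order $s$ is at most the product of the $s$ largest singular values. This product omits $o(mr)$ singular values, and each of them is at least $e^{-Cm}$. Hence, locally uniformly on $\mathcal U$,
$$
v_m\le\ell_m^{-1}\ln D_m+o(1)=W+o(1).
$$
So every limit point $v$ satisfies $v\le W$, and $W-v$ is constant by Theorem \ref{trigid}. The first assertion follows if we take for $c_m$ the mean of $W-v_m$ over a fixed ball. The gradients of a convergent sequence of subharmonic functions converge in $L^1_{\rm loc}$ \cite[Theorem 3.2.13]{Hor}. Together with (\ref{HJ}) this gives (\ref{grad}), and the Poincar\'e--Lelong formula gives (\ref{curr}).
\end{proof}

There is a natural choice of minor. Order the rows of $K_m$ by increasing weight, breaking ties in any way. Delete each row which is a linear combination of the earlier ones over the field of rational functions on $\mathcal X$. Since $K_m$ is injective on $\mathcal U$, what remains is a square matrix with nonzero determinant. We call this determinant the $m$-th {\it division polynomial}.

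Its zero divisor is invariant under $SL_N\times B^n$ and under M\"obius transformations of the poles. Indeed, each of these transformations acts on $K_m$ by invertible column operations, by rescaling rows, and by adding to a row multiples of rows of smaller weight. The last operation does not change the determinant, because every row of smaller weight is a combination of earlier retained rows.

\begin{rmk}
By the Cauchy--Binet formula, $\det(K_m^*K_m)$ is a sum of $e^{O(r\ln m)}$ squared moduli of maximal minors. If $\psi_m$ is the largest of them at one stable point, then $v_m\to W$ at that point. Every limit point $v$ is then at least $W$ there, and so $c_m\to0$. We do not know whether $c_m\to0$ for every choice of minors. These constants play no role in (\ref{grad}) and (\ref{curr}).
\end{rmk}

\section{Systems of rank two}\label{s4}

Let $N=2$, and write
$$
\Theta_\nu=\operatorname{diag}\bigl(-\tfrac12\beta_\nu,\tfrac12\beta_\nu\bigr),\quad 0<\beta_\nu<1,\qquad X_\nu=\begin{pmatrix}1&0\\x_\nu&1\end{pmatrix}.
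$$
The matrix (\ref{Km}) then has the entries
\begin{equation}\label{K2}
\binom lk\binom ij\,a_\nu^{\,l-k}\,x_\nu^{\,i-j}.
\end{equation}
Its columns are the pairs $(l,i)$ with $0\le l\le nm$ and $0\le i\le m$. Its rows are the triples $(\nu,k,j)$ with $k\ge0$, $0\le j\le m$ and $k+\beta_\nu(j-\frac m2)<m+1$. This is Hermite interpolation by polynomials in two variables at the points $(a_\nu,x_\nu)$.

\subsection{Painlev\'e VI}

Let $n=4$. Denote by $t$ the cross-ratio of the $a_\nu$ and by $x$ the cross-ratio of the $x_\nu$. Along an isomonodromic family $x(t)$ solves the sixth Painlev\'e equation; it is an Okamoto transform of the usual transcendent \cite{AL,LSS}. Through each stable point $(x,t)$ with $x\ne0,1,\infty$ passes exactly one solution with unitary monodromy. Let $\lambda(x,t)$ be its slope, and put $\vartheta=dx-\lambda\,dt$.

By the invariance noted above, the $m$-th division polynomial defines a curve $\mathcal Z_m$ over $\mathbb Q$ in the $(x,t)$-plane. By (\ref{curr}) and Remark \ref{rnull}, the currents $\ell_m^{-1}[\mathcal Z_m]$ tend to $\varrho\,i\vartheta\wedge\bar\vartheta$, with a smooth function $\varrho>0$. Since $\vartheta\wedge\vartheta=0$, we obtain the following.

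\begin{cor}
For every nonzero test function $\kappa\ge0$ supported in the set of these points,
$$
\frac1{\ell_m}\int_{\mathcal Z_m}\kappa\;i\vartheta\wedge\bar\vartheta\longrightarrow0,\qquad\text{while}\qquad
\frac1{\ell_m}\int_{\mathcal Z_m}\kappa\;i\,dt\wedge d\bar t
$$
has a positive limit.
\end{cor}

In other words, the slopes of the algebraic curves $\mathcal Z_m$ approach, in the mean square, the slopes of the Painlev\'e transcendents through the same points.

\subsection{The equation associated to spherical metrics}

Let $n\ge3$, and suppose that $\sum\beta_\nu<2$ and $\beta_\nu<\sum_{\mu\ne\nu}\beta_\mu$ for all $\nu$. By \cite{Tro,LT}, the sphere has a unique conformal metric of curvature one with cone angles $2\pi(1-\beta_\nu)$ at the points $a_\nu$. Its developing map is a ratio of two solutions of
\begin{equation}\label{oper}
y''+\sum_\nu\Bigl(\frac{\beta_\nu(2-\beta_\nu)}{4(z-a_\nu)^2}+\frac{\mathsf c_\nu}{z-a_\nu}\Bigr)y=0 .
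\end{equation}
The classical problem is to find the {\it accessory parameters} $\mathsf c_\nu$. In the hyperbolic case Zograf and Takhtajan \cite{ZT} proved that they are derivatives of the Liouville action. In the spherical case we obtain an explicit potential. The use of parabolic bundles for these metrics follows de Borbon and Panov \cite{dBP}.

\begin{cor}
Let $D_m(a)$ be the determinant (\ref{Dm}) of the matrix (\ref{K2}) with $x_\nu=a_\nu$. Then
$$
\mathsf c_\nu=-2\,\frac{\partial}{\partial a_\nu}\lim_{m\to\infty}\frac{6\ln D_m(a)}{m^3}.
$$
\end{cor}

\begin{proof}
Parabolic stability means that $2\deg\mathcal E+\sum_{\nu\in S}\beta_\nu-\sum_{\nu\notin S}\beta_\nu<0$ for every line subbundle $\mathcal E$, where $S$ is the set of $\nu$ for which $\mathcal E$ passes through the first column of $X_\nu$. For $\deg\mathcal E<0$ this follows from $\sum\beta_\nu<2$. For $\deg\mathcal E=0$ the set $S$ has at most one element, and the second assumption applies. So the point is stable.

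Let $\Phi$ be the unitary solution, and put $s=(1,z)^T$, $y=\Phi^{-1}s$, $w_\nu=z-a_\nu$ and $p_\nu=(A_\nu)_{12}$. The vector $s(a_\nu)$ is an eigenvector of $A_\nu$ with eigenvalue $-\beta_\nu/2$. Hence
$$
(A_\nu s)_1=-\tfrac12\beta_\nu+p_\nu w_\nu,\qquad \det(s,A_\nu s)=\beta_\nu w_\nu-p_\nu w_\nu^2 .
$$
From $\sum A_\nu=0$ we get $\sum p_\nu=0$ and $\sum(\beta_\nu+2p_\nu a_\nu)=0$. It follows that
$$
\det(y,y')=1-\det(s,As)=1-\tfrac12\sum\beta_\nu
$$
is a nonzero constant. So $y''=-Qy$ with a scalar function $Q$. The first component of $\Phi y''=A^2s-A's-2As'$ shows that this equation is (\ref{oper}), with $\mathsf c_\nu=p_\nu-H_\nu$.

The metric $4|\det(y,y')|^2|y|^{-4}|dz|^2$ is single-valued, smooth at infinity and of curvature one. It has the required angles, since $|y|$ is comparable with $|w_\nu|^{\beta_\nu/2}$ near $a_\nu$. Finally, restricting (\ref{HJ}) to $x_\nu=a_\nu$ gives $2\,\partial W/\partial a_\nu=H_\nu-p_\nu$, and $\ell_m\sim m^3/6$.
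\end{proof}

By the error bound in Theorem \ref{tlimit}, the derivative may be replaced by difference quotients of $\ell_m^{-1}\ln D_m$ with step $m^{-1/2}$. They give $\mathsf c_\nu$ with error $O(m^{-1/2})$.

\section{Appendix}

\subsection{The proof of Lemma \ref{lsmooth}}\label{app1}

(a) Consider the data $(a,\Theta,M_1,\dots,M_n,\Phi_\infty)$, where $M_\nu\in SU(N)$ is conjugate to $e^{2\pi i\Theta_\nu}$, the $M_\nu$ are irreducible with product $I$, and $\Phi_\infty\in SL_N$. By irreducibility they form a manifold which fibres over $(a,\Theta)$. The monodromy map of non-resonant Fuchsian systems is locally biholomorphic. So all data close to those of a given unitary system come from a unique nearby system, with $\Phi(\infty)=\Phi_\infty$, and this system depends smoothly on the data.

The group $SU(N)$ acts freely on the data by right multiplication of $\Phi$. For fixed $(a,\Theta)$ the quotient has real dimension
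$$
n(N^2-N)-(N^2-1)+2(N^2-1)-(N^2-1)=\dim_{\mathbb R}(SL_N/B)^n .
$$
By the inverse function theorem and the uniqueness in the Mehta--Seshadri theorem, it suffices to show that the map from this quotient to the flags $G_\nu B$ has an injective differential.

Let $\delta$ be a variation which fixes $a$, $\Theta$ and the flags, and put $Y=\Phi^{-1}\delta\Phi$. The matrix $G_\nu^{-1}\delta G_\nu$ is upper triangular, so $Y$ is bounded near $a_\nu$ by (\ref{loc}) and (\ref{alc}). Continuation along a loop with monodromy $M$ replaces $Y$ by $M^{-1}YM+M^{-1}\delta M$, and the last term is anti-Hermitian. Thus $\Tr(Y+Y^*)^2$ is single-valued and bounded. Its Laplacian is $8\Tr(Y'Y'^*)\ge0$. By Liouville's theorem it is constant, and hence $Y$ is constant. Then $Y+Y^*$ is traceless and commutes with the monodromy, so it vanishes. This means that $\delta$ is tangent to the $SU(N)$-orbit.

(b) Since $X_\nu^{-1}A_\nu X_\nu\in\Theta_\nu+\fn$ and $\sum A_\nu=0$, we have $\bar\zeta A\in\mathcal H$. The dimension of $\mathcal H$ is the codimension of the orbit of $SL_N\times B^n$ in $SL_N^{\,n}$. So it suffices to show that the kernel of $\bar\zeta\mapsto\bar\zeta A$ is tangent to this orbit.

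Write $2\bar\zeta=\delta+i\delta'$, where $\delta$ is a real tangent vector and $\delta'$ is its image under the complex structure. If $\bar\zeta A=0$, then $\delta'A=i\,\delta A$. The matrices $\Phi_\infty M_\nu\Phi_\infty^{-1}$ are holomorphic functions of $A$. With $Y=\Phi_\infty^{-1}(i\,\delta\Phi_\infty-\delta'\Phi_\infty)$ this gives
$$
M_\nu^{-1}\delta'M_\nu-iM_\nu^{-1}\delta M_\nu=M_\nu^{-1}YM_\nu-Y .
$$
Taking Hermitian parts, we get $\delta M_\nu=\frac i2[Y+Y^*,M_\nu]$ for all $\nu$. So, up to the action of $SU(N)$, the variation $\delta$ changes only $\Phi_\infty$. It therefore moves all the flags by one element of $\fsl_N$, as required. \hfill$\square$

\subsection{The proof of Lemma \ref{lnondeg}}\label{app2}

Three generic conjugates of $\fn$ span $\fsl_N$. Indeed, a traceless matrix orthogonal to $\fn$ and to its adjoint $\fn^*$ is diagonal. If it also preserves a flag starting with the vector $(1,\dots,1)^T$, it is zero. On the Zariski open set where $\sum\fn_\nu=\fsl_N$ the spaces $\mathcal H$ form a vector bundle, and there the assertion of the lemma is a Zariski open condition.

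Put $\phi(z)=\sum\phi_\nu/(z-a_\nu)$. Since $\Tr\phi_\nu\phi'_\nu=0$ for $\phi,\phi'\in\mathcal H$, we have
$$
\Tr\phi(z)\phi'(z)=\sum_\nu\frac{\mathcal B_\nu(\phi,\phi')}{z-a_\nu}.
$$

Let $n=4$. One example suffices. Take $a_2=\bar a_1$, $a_4=\bar a_3$, $\fn_2=\fn_1^*$ and $\fn_4=\fn_3^*$, with $\fn_1+\fn_2+\fn_3=\fsl_N$. For $\phi\in\mathcal H$ the function $\phi'(z)=\phi(\bar z)^*$ also comes from $\mathcal H$. The hypothesis then gives $\Tr\phi(z)\phi(z)^*=0$ for real $z$, so $\phi=0$.

Let $n\ge5$. By symmetry it suffices to prove that $\phi_n=0$ on a nonempty Zariski open set. If $\phi'_n=0$, then $\mathcal B_n(\phi,\phi')=\Tr\phi_n\phi'(a_n)$. So we need the values $\phi'(a_n)$, for $\phi'\in\mathcal H$ with $\phi'_n=0$, to separate the elements of $\fn_n$. On the set where $\fn_2+\fn_3+\fn_4=\fsl_N$ this condition is Zariski open.

To see that it is satisfied somewhere, take $\fn_n=\fn_1^*$. Extend each $\phi'_1\in\fn_1$ linearly to an element of $\mathcal H$ whose other nonzero components are $\phi'_2$, $\phi'_3$ and $\phi'_4$. Then $(a_n-a_1)\phi'(a_n)\to\phi'_1$ as $a_n\to a_1$. The trace pairing between $\fn_1^*$ and $\fn_1$ is perfect, so the condition holds for $a_n$ close to $a_1$. \hfill$\square$

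\end{document}
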